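\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\Tb}{\overline{T}}
\newcommand{\bT}{\mathbf{T}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title[A Linnik type theorem for twisted central values]{A Linnik type theorem for twisted central values and Selmer groups for $\mathrm{GL}_2$}
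\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a newform on $\Gamma_0(N)$ and $p\geq 5$ a prime at which $f$ has large image and full residual image. Under the Iwasawa main conjecture, we show that $L(f,\chi,k/2)\neq 0$ for a character $\chi$ of fixed $p$-power order whose conductor is a prime $\ell\leq N^C$. The exponent $C$ is independent of the weight, the analytic rank, the size of the Selmer group, and the Tamagawa factors.

For elliptic curves at good ordinary primes no conjecture is needed, $\chi$ has order $p$, and the valuation of this one $L$-value gives the dimension of the $p$-Selmer group. The algebraic part of the argument applies to symplectic Galois representations of any dimension. It yields an effective form of rank stability for abelian varieties.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
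The Selmer group of a modular form can be recovered from its twisted central $L$-values. We ask here \emph{how far one has to search} among the twists.

Let $f\in S_k(\Gamma_0(N))$ be a newform and $p$ a prime at which its Galois representation has large image. Kurihara \cite{Kur} and C.-H.~Kim \cite{Kim} describe the Bloch--Kato Selmer group of $f$ by Kolyvagin derivatives $\widetilde\delta_n$ of twisted $L$-values. The moduli $n$ which matter are produced by the Chebotarev density theorem, with one prime factor for each generator of the Selmer group. Each factor must also satisfy congruences whose depth grows with the Tamagawa factors. Since the number of generators is only known to be $O(\log N)$, this gives no polynomial bound in $N$ for the conductor of a non-vanishing twist of $p$-power order. For quadratic twists such a bound is available by analytic methods \cite{HK}.

We prove a polynomial bound, and we show that a single prime is enough (Theorems \ref{thm:main-1} and \ref{thm:main-2}). For elliptic curves the result reads as follows (Corollary \ref{cor:elliptic}).

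\begin{thm}\label{thm:intro}
For each prime $p\geq5$ there is a constant $C=C(p)$ with the following property. Let $E/\Q$ be an elliptic curve of conductor $N$ with good ordinary reduction at $p$ and surjective mod $p$ representation. Then there is a Dirichlet character $\chi$ of order $p$ and prime conductor $\ell\leq N^C$ such that $L(E,\chi,1)\neq0$ and
\[
\dim_{\F_p}\Sel(\Q,E[p])=\ord_{\zeta_p-1}\left(\frac{L(E,\chi,1)}{\Omega_E\cdot\prod_{v\mid N}c_v}\right).
\]
\end{thm}

Here $\Omega_E$ is the real N\'eron period and the $c_v$ are the Tamagawa numbers. Nothing is assumed about the rank of $E$, its Tate--Shafarevich group, or the zeros of any $L$-function.

The difficulty is uniformity in the Selmer rank $d$. The primes $\ell$ we want are those for which a pairing on the mod $p$ Selmer group is non-degenerate. This is a Chebotarev condition, but in a field whose degree is exponential in $d^2$, so effective versions of the Chebotarev theorem say nothing about it in a polynomial range. We therefore count the primes for which one given Selmer class lies in the kernel of the pairing. By a reciprocity law, this event is detected in an \emph{abelian} extension of a field of \emph{bounded} degree. There the theorem of Thorner--Zaman applies, however large the abelian extension is. The sum over all lines of the Selmer group then turns out to be small enough.

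We should say at once what is not achieved. The main open problem in \cite{Kim} is to identify the vanishing order of $\{\widetilde\delta_n\}$ with that of $L(f,s)$, and we make no progress on it. Our formula also does not separate the corank of the Selmer group from its finite part.

\subsection*{Organization of this article}
The main theorems and their applications are stated in \S\ref{sec:statements}, where earlier work is also discussed. In \S\ref{sec:reciprocity} we prove the reciprocity law. In \S\ref{sec:counting} we count primes and obtain the algebraic theorem. In \S\ref{sec:kato} we pass from Selmer groups to $L$-values by means of Kato's zeta elements.

\section{The main theorems and their arithmetic applications}\label{sec:statements}
\subsection{The setting}
\subsubsection{}\label{sss:setting}
Fix a prime $p\geq5$ and an isomorphism $\mathbb{C}\simeq\overline{\Q}_p$. Let $F/\Q_p$ be a finite extension with ring of integers $\cO$, uniformizer $\pi$, residue field $\F$, and ramification index $e$. Let $T$ be a free $\cO$-module of rank $2g$ with a continuous action of $G_\Q$, unramified outside $Np$ and de Rham at $p$. We assume that $T$ carries a perfect alternating Galois equivariant pairing $\langle\ ,\ \rangle:T\times T\to\cO(1)$. Put $V=T\otimes F$, $W=V/T$, and $\Tb=T/\pi T$. We say that $T$ has \textbf{full residual image} if the image of $G_\Q$ on $\Tb$ contains $\mathrm{Sp}_{2g}(\F)$. This is assumed throughout.

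Write $\Sel(\Q,W)$ for the Bloch--Kato Selmer group and
\[
d=\dim_\F\Sel(\Q,W)[\pi].
\]
Let $s$ be the number of primes dividing $Np$ and $N_0$ their product.

\subsubsection{}
Fix $m\geq1$ with $p^{m-1}(p-1)\geq 2e$. If $F/\Q_p$ is unramified, we may take $m=1$. Let $\zeta$ be a primitive $p^m$-th root of unity, $\cO'$ the ring of integers of $F(\zeta)$, and $\varpi=\zeta-1$. The condition on $m$ says that $\pi\in\varpi^2\cO'$. For a character $\chi$ with values in $\cO'$, put $T_\chi=T\otimes_\cO\cO'(\chi)$, and define $V_\chi$ and $W_\chi$ in the same way.

\begin{defn}
A prime $\ell\nmid Np$ is \textbf{admissible} if
\begin{itemize}
\item[(A1)] $\ell\equiv1\pmod{p^m}$,
\item[(A2)] every prime dividing $Np$ is a $p^m$-th power modulo $\ell$, and
\item[(A3)] the Frobenius at $\ell$ does not have the eigenvalue $1$ on $\Tb$.
\end{itemize}
An admissible prime $\ell$ is \textbf{minimal} if $\Sel(\Q,W_\chi)\simeq(\cO'/\varpi\cO')^{\oplus d}$ for every character $\chi$ of conductor $\ell$ and order $p^m$.
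\end{defn}

By Lemma \ref{lem:first-order} below, $\Sel(\Q,W_\chi)$ contains $(\cO'/\varpi\cO')^{\oplus d}$ for every admissible $\ell$, which explains the name. Put
\[
\delta=\frac{1}{p^{m-1}(p-1)}\cdot\frac{\#\{\gamma\in\mathrm{Sp}_{2g}(\F):\det(\gamma-1)\neq0\}}{\#\mathrm{Sp}_{2g}(\F)}.
\]
Taking $\gamma=-1$ shows that $\delta>0$. We will see that the admissible primes have density $\delta p^{-ms}$.

\subsection{The main theorems}
\subsubsection{Selmer groups of twists}
\begin{thm}[Main Theorem I]\label{thm:main-1}
For every $\epsilon>0$ there is a constant $C$, depending only on $p$, $[F:\Q_p]$, $g$, $m$, and $\epsilon$, with the following property. If $T$ has full residual image and $X\geq N_0^C$, then
\[
\#\{\ell\leq X:\ell\text{ is minimal}\}\geq\left(1-\frac{1}{\#\F-1}-\epsilon\right)\cdot\frac{\delta}{p^{ms}}\cdot\Li(X).
\]
In particular, taking $\epsilon=1/4$, there is a minimal prime $\ell\leq N_0^C$.
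\end{thm}
\begin{proof}
See \S\ref{ss:proof-1}.
\end{proof}

\subsubsection{The non-vanishing of twisted central values}\label{sss:newform}
Let $f\in S_k(\Gamma_0(N))$ be a newform with coefficients in $F$, and let $T=T_f(k/2)$ be a lattice in the self-dual twist of its Galois representation. The determinant provides the pairing. As in \cite{Kim}, we say that $f$ has \textbf{large image} if the image of $G_{\Q(\mu_{p^\infty})}$ contains a conjugate of $\mathrm{SL}_2(\Z_p)$. When $\F=\F_p$, this implies full residual image.

Let $\Q_\infty$ be the cyclotomic $\Z_p$-extension, $\Gamma=\Gal(\Q_\infty/\Q)$, and $z_\infty\in\rH^1_{\mathrm{Iw}}(\Q,T)$ Kato's zeta element. Write $\Sel_0$ for the Selmer group with the strict condition at $p$. We use the main conjecture in the form of \cite[\S3.5]{Kim} (cf.\ \cite[Conj.~12.10]{Kato}):
\begin{equation}\tag{IMC}
\chr\big(\rH^1_{\mathrm{Iw}}(\Q,T)/\cO[[\Gamma]]z_\infty\big)=\chr\big(\Sel_0(\Q_\infty,W)^\vee\big).
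\end{equation}

\begin{thm}[Main Theorem II]\label{thm:main-2}
Suppose that $f$ has large image and full residual image, and that \textup{(IMC)} holds. If $\ell$ is a minimal prime, then
\[
L(f,\chi,k/2)\neq0
\]
for every character $\chi$ of conductor $\ell$ and order $p^m$. In particular, this holds for some prime $\ell\leq N_0^C$, where $C$ depends only on $p$, $[F:\Q_p]$, and $m$.
\end{thm}
\begin{proof}
See \S\ref{ss:proof-2}.
\end{proof}

The prime $p$ may divide $N$. For known cases of (IMC) in higher weight, see \cite{FW,CLW,Xu}.

\subsection{Arithmetic applications}
\subsubsection{Elliptic curves}
Here $T=T_pE$, $\cO=\Z_p$, and $m=1$. We normalize $\ord_\varpi(\varpi)=1$.

\begin{cor}\label{cor:elliptic}
Let $E/\Q$ be an elliptic curve of conductor $N$ and $p\geq 5$ a good ordinary prime such that the mod $p$ representation is surjective. For every admissible prime $\ell$ and every character $\chi$ of conductor $\ell$ and order $p$, we have
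\[
\ord_\varpi\left(\frac{L(E,\chi,1)}{\Omega_E\cdot\prod_{v\mid N}c_v}\right)\geq\dim_{\F_p}\Sel(\Q,E[p]).
\]
Equality holds when $\ell$ is minimal, and hence for some $\ell\leq N^{C(p)}$.
\end{cor}
\begin{proof}
See \S\ref{ss:proof-elliptic}.
\end{proof}

Thus the $p$-Selmer rank is the minimum of the left hand side over a list of characters which is given in advance and has polynomial length.

\subsubsection{Rank stability for abelian varieties}
\begin{cor}
Let $A/\Q$ be a principally polarized abelian variety of dimension $g$ and conductor $N$. Let $p\geq5$ be a prime such that the image of $G_\Q$ on $A[p]$ contains $\mathrm{Sp}_{2g}(\F_p)$. Then there is a cyclic field $K$ of degree $p$ and prime conductor $\ell\leq N_0^{C(p,g)}$ such that $A(K)$ and $A(\Q)$ have the same rank.
\end{cor}
\begin{proof}
Apply Theorem \ref{thm:main-1} to $T_pA$ with $m=1$. The group $\Sel(\Q,W_\chi)$ is finite for every non-trivial character $\chi$ of $\Gal(K/\Q)$. So no such character occurs in $A(K)\otimes\overline{\Q}_p$.
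\end{proof}

\subsection{Remarks on Theorems \ref{thm:main-1} and \ref{thm:main-2}}
\subsubsection{}
Fearnley--Kisilevsky--Kuwata \cite{FKK} found non-vanishing twists of prime order by a congruence with $L(E,1)$, when that value is non-zero. Kriz--Nordentoft \cite{KN} obtain many non-vanishing twists from horizontal $p$-adic $L$-functions, and they connect the problem with Kurihara's conjecture. For that conjecture and its refinement, see \cite{Kim,BCGS,CS}. Rank stability in cyclic extensions is the subject of \cite{MR18}. Our contribution is the polynomial bound, with an exponent that does not depend on the Selmer group or the Tamagawa factors.

\subsubsection{}
The pairing behind \S\ref{sec:reciprocity} is a mod $\pi$ version of the height pairing of Mazur--Tate \cite{MT}. The principle that its non-degeneracy controls the Selmer groups of twists is well known; see Bertolini--Darmon \cite{BD}. We prove only the implication that we need.

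\subsubsection{}
Proposition \ref{prop:transfer} transfers the main conjecture along a congruence, in the spirit of Greenberg--Vatsal \cite{GV} but with no hypothesis on $\mu$-invariants. The descent computation in its proof follows \cite{BCGS,CS}. Closely related equivariant statements appear in \cite{BH,Rig}. We include the proof for completeness and claim no novelty for the statement.

\subsubsection{}
The minimal primes produced by our proof are defined in terms of $N_0$, $m$, $\Tb$, and the subspace $\Sel(\Q,W)[\pi]\subseteq\rH^1(\Q,\Tb)$ alone. So the same character works in Theorem \ref{thm:main-2} for all forms with these data, whatever their weights.

\section{Selmer groups of twists and a reciprocity law}\label{sec:reciprocity}
\subsection{Local conditions}
For a prime $v$, let $\rH^1_f(\Q_v,V)$ be the unramified subspace if $v\neq p$ and the crystalline subspace if $v=p$. Let $\rH^1_f(\Q_v,T)$ be its preimage and $\rH^1_f(\Q_v,W)$ its image. For a non-zero scalar $a$, identify $T/aT$ with $W[a]$. In the cohomology of this module, the image of $\rH^1_f(\Q_v,T)$ equals the preimage of $\rH^1_f(\Q_v,W)$ \cite[Lem.~1.3.8]{Rubin}, and we take it as the local condition. Since $\rH^0(\Q,\Tb)=0$, we have $\Sel(\Q,W[a])=\Sel(\Q,W)[a]$. The same remarks apply to $T_\chi$. Put
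\[
S=\Sel(\Q,\Tb),\qquad \dim_\F S=d.
\]
The subspace $\rH^1_f(\Q_v,V)$ is isotropic for the cup product, and $\rH^2(\Q_v,\cO(1))$ is torsion-free. Hence $\rH^1_f(\Q_v,\Tb)$ is isotropic.

We write $G_n$ for the Galois group of the maximal extension of $\Q$ unramified outside $n\infty$.

\subsection{The first order deformation}
Let $\ell$ be admissible and let $\chi$ have conductor $\ell$ and order $p^m$. Write $\chi(\sigma)=\zeta^{a(\sigma)}$ and $\lambda=a\bmod p$. Then $\lambda:G_\Q\to\F_p$ is a homomorphism ramified exactly at $\ell$, and
\[
\chi\equiv1+\lambda\varpi\pmod{\varpi^2}.
\]
By (A2), $\chi$ and $\lambda$ are trivial on $G_{\Q_v}$ for $v\mid Np$. By (A3), local duality, and the local Euler characteristic formula,
\begin{equation}\label{eq:acyclic}
\rH^i(\Q_\ell,\Tb)=0\quad\text{for all } i.
\end{equation}

For each line in $S$, fix a cocycle $x:G_{Np}\to\Tb$ whose class spans it. Let $\mathcal{X}$ be the set of these cocycles, so that $\#\mathcal{X}=((\#\F)^d-1)/(\#\F-1)$.

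\begin{lem}\label{lem:first-order}
We have $\Sel(\Q,W_\chi)[\varpi]\simeq(\cO'/\varpi\cO')^{\oplus d}$. If $\varpi$ does not annihilate $\Sel(\Q,W_\chi)$, then there are $x\in\mathcal X$ and a continuous map $x':G_{Np\ell}\to\Tb$ such that
\begin{equation}\label{eq:xprime}
x'(\sigma\tau)=x'(\sigma)+\sigma x'(\tau)+\lambda(\sigma)\,\sigma x(\tau),
\end{equation}
and such that the class of the cocycle $x'|_{G_{\Q_v}}$ lies in $\rH^1_f(\Q_v,\Tb)$ for every $v\mid Np$.
\end{lem}
\begin{proof}
For $j=1,2$, the ring $A_j=\cO'/\varpi^j\cO'$ is an $\F$-algebra, and $W_\chi[\varpi^j]\simeq\Tb\otimes_\F A_j(\chi)$. At $v\mid Np$ the character $\chi$ is trivial, so the local condition is $\rH^1_f(\Q_v,\Tb)\otimes_\F A_j$. At $\ell$ the local cohomology vanishes by \eqref{eq:acyclic}. At the other primes the condition is the unramified one. For $j=1$ we get $\Sel(\Q,W_\chi)[\varpi]=S\otimes_\F A_1$, which is the first claim.

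The kernel and the image of $\varpi$ on $A_2$ agree. So $A_2$ is free over the dual numbers $\F[\varepsilon]$, with $\varepsilon$ acting as $\varpi$. Therefore $W_\chi[\varpi^2]$, with its local conditions, is a direct sum of copies of $\Tb\otimes\F[\varepsilon](1+\lambda\varepsilon)$.

If $\varpi$ does not annihilate the torsion module $\Sel(\Q,W_\chi)$, it does not annihilate its $\varpi^2$-torsion. So the Selmer group of $\Tb\otimes\F[\varepsilon](1+\lambda\varepsilon)$ contains a class which is not killed by $\varepsilon$. Represent it by a cocycle $x+\varepsilon x'$ on $G_{Np\ell}$. Then the class of $x$ is a non-zero element of $S$. After scaling and adding a coboundary, we may assume that $x\in\mathcal X$. The cocycle relation gives \eqref{eq:xprime}, and the local conditions give the last claim.
\end{proof}

\subsection{The reciprocity law}
\subsubsection{}
For $x\in\mathcal X$, define $G_{Np}$-modules $D_x=\Tb\oplus\F$ and $D_x^*=\F(1)\oplus\Tb$ by
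\[
\sigma(t,a)=(\sigma t+a\,x(\sigma),\,a),\qquad
\sigma(c,u)=(\sigma c-\langle x(\sigma),\sigma u\rangle,\,\sigma u).
\]
The pairing $((t,a),(c,u))\mapsto\langle t,u\rangle+ac$ with values in $\F(1)$ is perfect and equivariant.

The obstruction to lifting $y\in S$ to $\rH^1(G_{Np},D_x^*)$ is, up to sign, $x\cup y\in\rH^2(G_{Np},\F(1))$. It vanishes at each $v\mid Np$ by isotropy. Since $\Z[1/Np]$ has trivial Picard group, $\rH^2(G_{Np},\mu_p)$ embeds in the sum of the local Brauer groups at these primes. So the obstruction is zero.

We choose cocycles $\widetilde y=(c_y,y):G_{Np}\to D_x^*$ lifting the classes $y\in S$ and depending $\F$-linearly on $y$. They satisfy
\begin{equation}\label{eq:cy}
c_y(\sigma\tau)=c_y(\sigma)+\sigma c_y(\tau)-\langle x(\sigma),\sigma y(\tau)\rangle.
\end{equation}
These cocycles depend on $x$, but not on any auxiliary prime. Put
\[
\mathcal B_x=\{\ell\text{ admissible}:\loc_\ell(\widetilde y)=0\text{ in }\rH^1(\Q_\ell,D_x^*)\text{ for all }y\in S\}.
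\]

\subsubsection{}
\begin{prop}\label{prop:reciprocity}
An admissible prime which is not minimal belongs to $\mathcal B_x$ for some $x\in\mathcal X$.
\end{prop}
\begin{proof}
Let $\ell$ be such a prime. For some $\chi$, Lemma \ref{lem:first-order} provides $x$ and $x'$. Put $w(\sigma)=\lambda(\sigma)x(\sigma)-x'(\sigma)$. By \eqref{eq:xprime},
\[
w(\sigma\tau)=w(\sigma)+\sigma w(\tau)+\lambda(\tau)x(\sigma).
\]
So $\widetilde\lambda=(w,\lambda)$ is a cocycle $G_{Np\ell}\to D_x$. For $y\in S$, the local invariants of $\widetilde\lambda\cup\widetilde y\in\rH^2(\Q,\F(1))$ sum to zero.

The invariant at $\infty$ is zero since $p$ is odd. At a prime not dividing $Np\ell$ it is zero since both classes are unramified. At $v\mid Np$ we have $\widetilde\lambda=(-x',0)$, so the invariant is that of $-x'\cup y$. This is zero by isotropy. Hence the invariant at $\ell$ is zero as well.

By \eqref{eq:acyclic}, the map $\F(1)\to D_x^*$ induces isomorphisms on $\rH^1(\Q_\ell,-)$ and on its unramified subspace. So $\loc_\ell(\widetilde y)$ comes from a class $b$ in the line
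\[
\rH^1_{\mathrm{ur}}(\Q_\ell,\F(1))=\Z_\ell^\times\otimes\F,
\]
and the invariant at $\ell$ is that of $\lambda\cup b$. Since $\lambda$ is ramified at $\ell$, it pairs non-trivially with this line. Therefore $b=0$.
\end{proof}

\section{Counting primes in a polynomial range}\label{sec:counting}
In this section, \emph{bounded} means bounded in terms of $p$, $[F:\Q_p]$, $g$, and $m$.

\subsection{The governing fields}
Let $L=\Q(\Tb,\mu_{p^m})$ and $L_x=\Q(D_x,\mu_{p^m})$ for $x\in\mathcal X$. These are Galois extensions of $\Q$ of bounded degree, unramified outside $Np\infty$. Let
\[
\kappa:G_{\Q(\mu_{p^m})}\to\mu_{p^m}^{\oplus s}
\]
be the Kummer homomorphism attached to the $s$ primes dividing $Np$. It is surjective because $p$ is odd.

\begin{lem}\label{lem:groups}
Let $x\in\mathcal X$, and let $\Omega$ be $L$ or $L_x$.
\begin{enumerate}
\item The map $G_L\to\Hom_\F(S,\Tb)$, $\sigma\mapsto(y\mapsto y(\sigma))$, is surjective.
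\item The group $\Gal(\Omega/\Q(\mu_{p^m}))$ is perfect. In particular, $\kappa|_{G_\Omega}$ is surjective, and the only quadratic subfield of $\Omega$ is that of $\Q(\mu_p)$.
\item Every $\F$-linear map $S\to\F(1)$ has the form $y\mapsto c_y([\sigma,\tau])$ with $\sigma,\tau\in G_L$.
\end{enumerate}
Statement \textup{(2)} for $\Omega=L$ also holds when $S=0$.
\end{lem}
\begin{proof}
Since $p\geq5$, the group $H=\mathrm{Sp}_{2g}(\F)$ is perfect. So $\Gal(L/\Q(\mu_{p^m}))=H$. The element $-1\in H$ is central in $\Gal(L/\Q)$, so $\rH^1(L/\Q,\Tb)=0$. Hence a non-zero $y\in S$ has non-zero restriction to $G_L$.

The group $H$ is transitive on the non-zero vectors, so $\Tb$ is a simple $\F_p[H]$-module. Its endomorphism ring is $\F$. Indeed, an additive map which commutes with all the transvections $t\mapsto t+a\langle t,u\rangle u$ acts on each line $\F u$ by a scalar, and so is a scalar. A proper $\F_p[H]$-submodule of $\Hom_\F(S,\Tb)$ is therefore killed by evaluation at some non-zero $y\in S$. The image of $G_L$ is a submodule, so (1) follows.

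By (1), $\Gal(L_x/\Q(\mu_{p^m}))$ is an extension of $H$ by $\Tb$. Since $H$ is perfect and $\Tb$ has no coinvariants, this proves (2).

For (3), identify $\F(1)$ with $\F$ over $L$. The cocycle $x$ is a homomorphism on $G_L$, so it kills $[\sigma,\tau]=\sigma\tau\sigma^{-1}\tau^{-1}$. Applying \eqref{eq:cy} to $\sigma\tau=[\sigma,\tau]\tau\sigma$, we get
\[
c_y([\sigma,\tau])=\langle x(\tau),y(\sigma)\rangle-\langle x(\sigma),y(\tau)\rangle.
\]
Choose $t,u\in\Tb$ with $\langle u,t\rangle=1$. Given linear forms $\alpha,\beta$ on $S$, use (1) to find $\sigma,\tau$ with $y(\sigma)=\alpha(y)t$ and $y(\tau)=\beta(y)u$ for all $y$. Then
\[
c_y([\sigma,\tau])=\beta(x)\alpha(y)+\alpha(x)\beta(y).
\]
Fix $\alpha$ with $\alpha(x)=1$. The map $\beta\mapsto\beta+\beta(x)\alpha$ has determinant $2$, so it is bijective.
\end{proof}

\subsection{The Chebotarev theorem for large abelian extensions}
For an abelian extension $M/K$ of number fields and $\sigma\in\Gal(M/K)$, let $\pi_\sigma(X)$ count the unramified primes of $K$ with norm at most $X$ and Frobenius $\sigma$. Put $Q=D_K\cdot\mathcal Q\cdot n_K^{n_K}$. Here $D_K$ is the absolute discriminant of $K$, $n_K$ is its degree, and $\mathcal Q$ is the largest norm of the conductor of a character of $\Gal(M/K)$.

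\begin{thm}[Thorner--Zaman]\label{thm:TZ}
There are absolute constants $c_1,c_2>0$ such that, for $M\neq\Q$ and $X\geq Q^{c_1}$,
\[
\pi_\sigma(X)=\frac{\Li(X)-\theta_1\Li(X^{\beta_1})}{[M:K]}\left(1+O\Big(e^{-c_2\frac{\log X}{\log Q}}+e^{-\sqrt{c_2(\log X)/n_K}}\Big)\right)
\]
with an absolute implied constant. Here $\theta_1\in\{0,\pm1\}$, and if $\theta_1\neq0$ then $\beta_1$ is a real zero of the $L$-function of a real character of $\Gal(M/K)$.
\end{thm}
\begin{proof}
See \cite[Thm.~1.4]{TZ}.
\end{proof}

What matters for us is that neither the range of $X$ nor the relative error involves $[M:K]$.

\begin{lem}\label{lem:chebotarev}
For $\epsilon>0$ there is a constant $C$, bounded for fixed $\epsilon$, with the following property. Let $\Omega$ be $L$ or $L_x$. Let $K\subseteq\Omega\subseteq M$, where $M/K$ is finite abelian and unramified outside $Np\infty$, and $p^m$ kills $\Gal(M/\Omega)$. Then, for every $\sigma\in\Gal(M/K)$ and $X\geq N_0^C$,
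\[
\left|\pi_\sigma(X)-\frac{\Li(X)}{[M:K]}\right|\leq\epsilon\cdot\frac{\Li(X)}{[M:K]}.
\]
\end{lem}
\begin{proof}
The group $\Gal(M/K)$ has bounded exponent. So each of its characters cuts out a field of bounded degree over $\Q$, unramified outside $Np\infty$. Such a field has discriminant at most $N_0^c$ with $c$ bounded \cite[Prop.~6]{Serre}. By the conductor-discriminant formula, $\log Q\ll\log N_0$.

It remains to bound $\beta_1$. It is a zero of $\zeta_{K'}$ for a field $K\subseteq K'\subseteq M$ with $[K':K]\leq2$. Since $M/\Omega$ is a $p$-extension, $K'\subseteq\Omega$. By Stark \cite[Lem.~8]{Stark}, either
\[
1-\beta_1\geq(4\,n_{K'}!\,\log D_{K'})^{-1},
\]
or $\beta_1$ is a zero of the zeta function of a quadratic subfield of $K'$. By Lemma \ref{lem:groups}.(2), that quadratic field depends only on $p$. In both cases $1-\beta_1\gg1/\log N_0$. The lemma now follows from Theorem \ref{thm:TZ}.
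\end{proof}

\subsection{Proof of Theorem \ref{thm:main-1}}\label{ss:proof-1}
\subsubsection{}\label{sss:dictionary}
Let $\Omega$ be $L$ or $L_x$, and $G=\Gal(\Omega/\Q)$. Call $\gamma\in G$ \emph{good} if it fixes $\mu_{p^m}$ and does not have the eigenvalue $1$ on $\Tb$. The proportion of good elements is $\delta$. A prime $\ell\nmid Np$ satisfies (A1) and (A3) exactly when its Frobenius class in $G$ is good.

Fix a good $\gamma$, with conjugacy class $[\gamma]$ and centralizer $Z(\gamma)$, and let $K$ be its fixed field. Then $K$ contains $\mu_{p^m}$. If $\ell\nmid Np$ has Frobenius class $[\gamma]$, there are exactly $\#Z(\gamma)/[\Omega:K]$ primes $\mathfrak l\mid\ell$ of $K$ which have degree one and Frobenius $\gamma$ in $\Gal(\Omega/K)$. For other $\ell\nmid Np$ there are none. For any such $\mathfrak l$, condition (A2) says that $\kappa(\mathrm{Fr}_{\mathfrak l})=1$. Finally, for $M$ as in Lemma \ref{lem:chebotarev},
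\begin{equation}\label{eq:weights}
\frac{[\Omega:K]}{\#Z(\gamma)}\cdot\frac1{[M:K]}=\frac{\#[\gamma]}{\#G}\cdot\frac1{[M:\Omega]}.
\end{equation}

\subsubsection{}
We first count the admissible primes. Take $\Omega=L$, and let $M$ be the extension of $L$ cut out by $\kappa$. By Lemma \ref{lem:groups}.(2), $\Gal(M/K)=\langle\gamma\rangle\times\mu_{p^m}^{\oplus s}$. Apply Lemma \ref{lem:chebotarev} to $\sigma=(\gamma,1)$.

The primes of $K$ which have degree at least two or divide $Np$ contribute $O(\sqrt X+s)$ to $\pi_\sigma(X)$. This is negligible for large $C$, since $p^{ms}$ is at most a bounded power of $N_0$. Summing over the good classes with \eqref{eq:weights}, we obtain for $X\geq N_0^C$
\begin{equation}\label{eq:lower}
\#\{\ell\leq X:\ell\text{ is admissible}\}\geq(1-2\epsilon)\cdot\delta p^{-ms}\Li(X).
\end{equation}

\subsubsection{}
We next count $\mathcal B_x$. Take $\Omega=L_x$. The group $G_K$ acts on $D_x^*$ through $\langle\gamma\rangle$. The operator $\gamma-1$ is zero on $\F(1)$ and invertible on $\Tb$. Hence
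\[
D_x^*=\F(1)\oplus(\gamma-1)D_x^*
\]
as $G_K$-modules. Projecting $\widetilde y$ to the first summand gives a \emph{homomorphism} $h_y:G_K\to\F(1)$. Together these define $h:G_K\to\Hom_\F(S,\F(1))$. Let $M$ be the compositum of $L_x$ and the extensions of $K$ cut out by $\kappa$ and $h$. It satisfies the hypotheses of Lemma \ref{lem:chebotarev}.

The degree $[M:L_x]$ is the order of the image of $G_{L_x}$ under $(\kappa,h)$. The map $\kappa$ is surjective on $G_{L_x}$. For $\sigma,\tau\in G_L$, the commutator $[\sigma,\tau]$ lies in $G_{L_x}$ and is killed by $\kappa$ and by every $y\in S$. So $h_y([\sigma,\tau])=c_y([\sigma,\tau])$, and Lemma \ref{lem:groups}.(3) gives
\[
[M:L_x]=p^{ms}\cdot(\#\F)^d.
\]

Suppose that $\ell\in\mathcal B_x$ has Frobenius class $[\gamma]$, and let $\mathfrak l$ be as in \S\ref{sss:dictionary}. Since $K_{\mathfrak l}=\Q_\ell$, the vanishing of $\loc_\ell(\widetilde y)$ gives $h_y(\mathrm{Fr}_{\mathfrak l})=0$. Thus $\mathrm{Fr}_{\mathfrak l}$ restricts to $\gamma$ on $L_x$ and is killed by $\kappa$ and $h$. Only one element of $\Gal(M/K)$ has these properties. By Lemma \ref{lem:chebotarev} and \eqref{eq:weights}, for $X\geq N_0^C$,
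\begin{equation}\label{eq:upper}
\#\{\ell\leq X:\ell\in\mathcal B_x\}\leq(1+\epsilon)\cdot\frac{\delta p^{-ms}\Li(X)}{(\#\F)^d}.
\end{equation}
The constant $C$ depends neither on $x$ nor on $d$.

\subsubsection{}
We have $\#\mathcal X<(\#\F)^d/(\#\F-1)$. By Proposition \ref{prop:reciprocity}, \eqref{eq:lower}, and \eqref{eq:upper}, the number of minimal primes up to $X$ is at least
\[
\left(1-2\epsilon-\frac{1+\epsilon}{\#\F-1}\right)\cdot\delta p^{-ms}\Li(X).
\]
Replacing $\epsilon$ by $\epsilon/3$ proves the theorem.\qed

\section{From Selmer groups to $L$-values via Kato's zeta elements}\label{sec:kato}
Let $f$ and $T$ be as in Theorem \ref{thm:main-2}. Fix an admissible prime $\ell$ and a character $\chi$ of conductor $\ell$ and order $p^m$. Let $K_\chi$ be the field cut out by $\chi$.

\subsection{Twisted zeta elements}
\subsubsection{}
Kato's classes form an Euler system for $T$; see \cite[Thm.~12.5]{Kato} and \cite[Thm.~3.1]{Kim}. Let $\psi\in\{\mathbf 1,\chi\}$, let $\eta$ be a character of $\Gamma$ of finite order, and put $\xi=\psi\eta$. Let $R$ be the ring of integers of $F(\zeta,\eta)$, with maximal ideal $\mathfrak m$ and normalized valuation $\ord$. We take $T_\xi$ with coefficients in $R$, and lengths are lengths over $R$.

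Twist the classes over the fields containing $K_\chi$ by $\xi$ and corestrict, as in \cite[\S2.4]{Rubin}. This gives an Euler system for $T_\xi$, with bottom class $z_\xi\in\rH^1(G_{Np\ell},T_\xi)$. We use the fields containing $K_\chi$ even when $\psi=\mathbf1$. As a result, \emph{the Euler systems for $T_\eta$ and $T_{\chi\eta}$ agree modulo $\varpi$}.

Put $\Lambda=\cO'[[\Gamma]]$ and $\bT_\psi=T_\psi\otimes\Lambda$. The classes $z_{\psi\eta}$ are the specializations of a class $\mathbf z_\psi\in\rH^1(G_{Np\ell},\bT_\psi)$. The class $\mathbf z_{\mathbf 1}$ is $z_\infty$ times the Euler factor at $\ell$, and this factor is a unit of $\Lambda$ by (A3).

By Kato's explicit reciprocity law, $\exp^*(\loc_p z_\xi)$ is a non-zero multiple of $L(f,\xi^{\pm1},k/2)$ with the Euler factors at $p$ and $\ell$ removed. The sign is a matter of convention and plays no role, because the two $L$-values are complex conjugate. By Rohrlich's theorem \cite{Roh}, $\mathbf z_\psi$ is not torsion.

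The group $\mathrm{SL}_2(\Z_p)$ is perfect. So the image of $G_{\Q^{\mathrm{ab}}}$ on $T$ contains a conjugate of it, and every $T_\xi$ satisfies the image hypotheses of \cite{Rubin} and \cite[\S3.5]{MR04}.

\subsubsection{}
Let $X_\psi=\Sel_0(\Q_\infty,W_{\psi^{-1}})^\vee$. Global duality and \eqref{eq:acyclic} give an exact sequence
\begin{equation}\label{eq:PT}
0\to X_\psi\to\rH^2(G_{Np\ell},\bT_\psi)\to\bigoplus_{v\mid Np}Y_v\to0,\qquad Y_v=\rH^2(\Q_v,\bT_\psi).
\end{equation}
Each $Y_v$ is finitely generated over $\cO'$ by local duality. It does not depend on $\psi$, by (A2). Let $\mathfrak e\in\Lambda$ generate $\prod_{v\mid Np}\chr(Y_v)$. The module $X_\psi$ is torsion by \cite[Thm.~2.3.2]{Rubin}.

Since $\rH^0(\Q,\Tb)=0$, the global Euler characteristic formula shows that $\mathrm R\Gamma(G_{Np\ell},\bT_\psi)$ is represented by a complex $\Lambda^{a+1}\to\Lambda^a$ in degrees $1$ and $2$. Let $\mathbf y_\psi\in\Lambda^{a+1}$ be the vector of its signed maximal minors. The greatest common divisor of these minors generates $\chr(\rH^2)$. Dividing $\mathbf y_\psi$ by it gives a basis of $\rH^1$. Define $u_\psi\in\mathrm{Frac}(\Lambda)^\times$ by
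\[
\mathfrak e\cdot\mathbf z_\psi=u_\psi\cdot\mathbf y_\psi .
\]
By \eqref{eq:PT}, we have $\chr(\rH^1/\Lambda\mathbf z_\psi)=u_\psi\cdot\chr(X_\psi)$. The Euler system bound \cite[Thm.~2.3.3]{Rubin} says that $u_\psi\in\Lambda$, and (IMC) says that $u_{\mathbf1}\in\Lambda^\times$.

\subsubsection{}
Let $\ind(z_\xi)$ be the supremum of the integers $j$ with $z_\xi\in\mathfrak m^j\rH^1(G_{Np\ell},T_\xi)$. When $\mathfrak e(\eta)\neq0$, the groups $\rH^2(\Q_v,T_\eta)=Y_v\otimes_{\Lambda,\eta}R$ are finite, and we put
\[
t(\eta)=\sum_{v\mid Np}\len\rH^2(\Q_v,T_\eta)-\ord\mathfrak e(\eta).
\]

\begin{lem}\label{lem:descent}
If $\mathfrak e(\eta)\neq0$ and $\Sel_0(\Q,W_{\xi^{-1}})$ is finite, then
\[
\ind(z_\xi)=\len\Sel_0(\Q,W_{\xi^{-1}})+\ord u_\psi(\eta)+t(\eta).
\]
\end{lem}
\begin{proof}
By local duality, $\rH^0(\Q_v,V_{\xi^{-1}})=0$ for $v\mid Np$. So $\rH^1_f(\Q_v,W_{\xi^{-1}})=0$ for those $v\neq p$. Hence $\Sel_0(\Q,W_{\xi^{-1}})$ consists of the classes on $G_{Np\ell}$ which are locally trivial at all $v\mid Np\ell$. Global duality gives
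\[
\len\rH^2(G_{Np\ell},T_\xi)=\len\Sel_0(\Q,W_{\xi^{-1}})+\sum_{v\mid Np}\len\rH^2(\Q_v,T_\eta).
\]
The specialized complex $R^{a+1}\to R^a$ computes the cohomology of $T_\xi$. Its kernel is saturated of rank one, and the length of its cokernel is the least valuation of a maximal minor. So $\ind(\mathbf y_\psi(\eta))=\len\rH^2(G_{Np\ell},T_\xi)$. The lemma follows from the definition of $u_\psi$.
\end{proof}

\subsection{The main conjecture for the twist}
We use the notation of \cite{MR04} for the canonical Selmer structure. Thus $\mathcal P_j$ is the set of Kolyvagin primes of depth $j$, and $\mathcal N_j$ is the set of their square-free products. An integer $n$ is a core vertex if the dual Selmer group with transverse conditions at $n$ vanishes. This depends only on $T_\xi/\mathfrak m$ and its induced local conditions.

\begin{thm}[Mazur--Rubin]\label{thm:MR}
Suppose that $\mathfrak e(\eta)\neq0$ and $z_\xi\neq0$, and let $\{\kappa^\xi_n\}$ be the Kolyvagin system of the Euler system for $T_\xi$. Then $\Sel_0(\Q,W_{\xi^{-1}})$ is finite. Put
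\[
\partial(\xi)=\ind(z_\xi)-\len\Sel_0(\Q,W_{\xi^{-1}}).
\]
Let $i\geq1$ and $j\gg i$. For every core vertex $n\in\mathcal N_j$, the image of $\kappa_n^\xi$ generates a submodule of $\rH^1(\Q,T_\xi/\mathfrak m^i)$ of length $\max\{i-\partial(\xi),0\}$.
\end{thm}
\begin{proof}
The Kolyvagin system is given by \cite[Thm.~3.2.4]{MR04}. The core rank is one by \cite[Thm.~5.2.15]{MR04}, since $\rH^2(\Q_p,T_\xi)$ is finite. By \cite[Thms.~5.2.10 and 5.2.12]{MR04}, the system is a primitive system multiplied by an element of valuation $\partial(\xi)$. Now apply \cite[Cor.~4.5.2]{MR04}.
\end{proof}

\begin{prop}\label{prop:transfer}
We have $u_\chi\in\Lambda^\times$.
\end{prop}
\begin{proof}
Take $\eta$ of large order. Then $\mathfrak e(\eta)$, $z_\eta$, and $z_{\chi\eta}$ are non-zero. Since $u_{\mathbf 1}$ is a unit, Lemma \ref{lem:descent} gives
\begin{equation}\label{eq:partials}
\partial(\eta)=t(\eta),\qquad\partial(\chi\eta)=\ord u_\chi(\eta)+t(\eta).
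\end{equation}
Put $i=\ord(\varpi)$. Each $Y_v$ is killed by a fixed distinguished polynomial $P$, and $\ord P(\eta)/i$ tends to zero as the order of $\eta$ grows. So we may assume that $t(\eta)<i$.

The modules $T_\eta/\varpi$ and $T_{\chi\eta}/\varpi$ are equal. Their local conditions agree at $v\mid Np$ by (A2), and at $\ell$ by \eqref{eq:acyclic}. A core vertex $n\in\mathcal N_j$ for $T_\eta$ is constructed one prime at a time, by the Chebotarev argument of \cite[Prop.~3.6.1 and Cor.~4.1.9]{MR04}. The fields in that argument are unramified at $\ell$, while $K_\chi$ is totally ramified at $\ell$. So we may also require that every prime factor of $n$ splits completely in $K_\chi$. Then $n$ is a core vertex in $\mathcal N_j$ for $T_{\chi\eta}$ as well.

The two Euler systems agree modulo $\varpi$, and they have the same Euler polynomials at the primes dividing $n$. So $\kappa_n^\eta$ and $\kappa_n^{\chi\eta}$ have the same image modulo $\varpi$. By Theorem \ref{thm:MR},
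\[
\max\{i-\partial(\chi\eta),0\}=i-\partial(\eta)>0.
\]
Hence $\partial(\chi\eta)=\partial(\eta)$, and $u_\chi(\eta)$ is a unit by \eqref{eq:partials}. Since $u_\chi$ lies in the local ring $\Lambda$, it is a unit.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main-2}}\label{ss:proof-2}
No Euler factor of $L(f,s)$ has a pole at $s=k/2$. By local-global compatibility \cite[\S14.10]{Kato}, it follows that $\mathbf D_{\mathrm{cris}}(V)^{\varphi=1}=0$ and that $\rH^0(\Q_v,V)=0$ for all $v\mid Np$. Therefore $\mathfrak e(\mathbf1)\neq0$, and the kernel of $\exp^*$ on $\rH^1(\Q_p,V)$ is $\rH^1_f(\Q_p,V)$.

Suppose that $\Sel(\Q,W_\chi)$ and $\Sel(\Q,W_{\chi^{-1}})$ are finite, as is the case when $\ell$ is minimal. Lemma \ref{lem:descent} with $\eta=\mathbf 1$ and Proposition \ref{prop:transfer} give
\begin{equation}\label{eq:index}
\ind(z_\chi)=\len\Sel_0(\Q,W_{\chi^{-1}})+t(\mathbf1)<\infty.
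\end{equation}
So $z_\chi$ is non-zero in the torsion-free module $\rH^1(G_{Np\ell},T_\chi)$. It satisfies the Bloch--Kato conditions away from $p$, because $\rH^1(\Q_v,V_\chi)=0$ for $v\mid N\ell$ with $v\neq p$. The Bloch--Kato Selmer group of $V_\chi$ is zero, so $\loc_p z_\chi\notin\rH^1_f(\Q_p,V_\chi)$. Hence $\exp^*(\loc_pz_\chi)\neq0$, and $L(f,\chi,k/2)\neq0$. The last assertion of the theorem follows from Theorem \ref{thm:main-1}.\qed

\subsection{Proof of Corollary \ref{cor:elliptic}}\label{ss:proof-elliptic}
\subsubsection{}
For $p\geq5$, surjectivity modulo $p$ implies large image. Under our hypotheses, (IMC) is a theorem of Burungale--Castella--Skinner \cite{BCS}, building on the work of Kato, Skinner--Urban, and Wan. Its equivalence with the formulation by $p$-adic $L$-functions is in \cite[\S17.13]{Kato}.

If $L(E,\chi,1)=0$, the inequality is trivial, and $\ell$ is not minimal by Theorem \ref{thm:main-2}. So assume that $L(E,\chi,1)\neq0$. Then $\Sel(\Q,W_{\chi^{\pm1}})$ is finite \cite[Thm.~14.2]{Kato}, and \eqref{eq:index} holds. Write $\rH^1_{/f}=\rH^1/\rH^1_f$. By global duality,
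\[
\len\Sel(\Q,W_{\chi^{-1}})-\len\Sel_0(\Q,W_{\chi^{-1}})
\]
is the length of the cokernel of $\rH^1(G_{Np\ell},T_\chi)\to\rH^1_{/f}(\Q_p,T_\chi)$. This is a map of free modules of rank one. Hence
\begin{equation}\label{eq:singular}
\len\big(\rH^1_{/f}(\Q_p,T_\chi)/\cO' z_\chi\big)=\len\Sel(\Q,W_{\chi^{-1}})+t(\mathbf1).
\end{equation}

\subsubsection{}
We compute $t(\mathbf1)$. By the Euler characteristic formula for torsion $\Lambda$-modules, $t(\mathbf1)=\sum_v\len Y_v^\Gamma$. Up to extension of scalars, $Y_v^\Gamma$ is dual to the $\Gamma$-coinvariants of $B_v=\bigoplus_{w\mid v}E(\Q_{\infty,w})[p^\infty]$. For $v\neq p$, these coinvariants have order the $p$-part of $c_v$ \cite[\S3]{Gre}. The group $B_p$ is finite by Imai's theorem \cite{Imai}, so its coinvariants have order $b=\#E(\Q_p)[p^\infty]$. Thus
\begin{equation}\label{eq:t1}
t(\mathbf1)=\ord_\varpi\Big(b\cdot\prod_{v\mid N}c_v\Big).
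\end{equation}

\subsubsection{}
Let $\mathcal E_p=\#E(\F_p)/p$. With respect to a N\'eron differential, $\exp^*$ maps $\rH^1_{/f}(\Q_p,T)$ onto $b^{-1}\mathcal E_p\Z_p$ \cite[Prop.~3.5.1]{Rubin}. Since $p\nmid N$ and $E[p]$ is irreducible, Kato's classes are normalized by the N\'eron period up to a unit \cite[Thm.~6.1]{Kataoka}. As $\chi(p)=1$, the value $\exp^*(\loc_pz_\chi)$ is a unit multiple of $\mathcal E_p\cdot L(E,\chi^{\pm1},1)/\Omega_E$. The sign does not affect the valuation: after multiplication by Gauss sums, which are $p$-adic units, the two values are conjugate elements of $\Q(\mu_p)$. Combining this with \eqref{eq:singular} and \eqref{eq:t1}, we get
\[
\ord_\varpi\left(\frac{L(E,\chi,1)}{\Omega_E\cdot\prod_{v\mid N}c_v}\right)=\len\Sel(\Q,W_{\chi^{-1}}).
\]
By Lemma \ref{lem:first-order}, the right hand side is at least $d=\dim_{\F_p}\Sel(\Q,E[p])$. It equals $d$ when $\ell$ is minimal. Theorem \ref{thm:main-1} provides a minimal prime $\ell\leq(Np)^C$, and we enlarge $C$ to absorb $p$. This proves Corollary \ref{cor:elliptic} and Theorem \ref{thm:intro}.\qed

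\end{document}
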